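\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RKHS}{\mathcal{H}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cmplx}{\mathbb{C}}
\newcommand{\integer}{\mathbb{Z}}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{rk*}{Remark}

\begin{document}
\begin{frontmatter}

\title{An elementary proof of the kernel norm criterion for Koopman eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along an orbit of an ergodic flow, a continuous Koopman eigenfunction is a pure oscillation. Das and Giannakis proved a converse: an oscillation sampled along a typical orbit extends to a function in a reproducing kernel Hilbert space (RKHS) exactly when its kernel interpolants have bounded norms. The interpolants then converge in the RKHS to an eigenfunction of the flow, whose frequency is a unique alias of the sampled one. This paper gives a short proof of that theorem which uses no operator theory. The criterion and the convergence come from one Pythagorean identity. The eigenfunction equation is obtained pointwise, for all real times, by comparing continuous functions at the sampled states. The spectral theorem, the spectral mapping theorem, ergodic theorems, kernel integral operators, and weak compactness are not needed. The proof applies to every initial state whose forward orbit is dense in the support of the invariant measure.
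\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sect:intro}

Suppose that a flow is known only through states $x_0,x_1,\ldots$, recorded along one orbit at a time step $\Delta t$. Among the most useful objects to recover from such a record are the eigenfunctions of the Koopman operator \cite{Koopman31}. These are the observables whose evolution is multiplication by $e^{i\omega t}$, and which can therefore be predicted however complicated the flow may be. Methods for finding them include harmonic averaging \cite{Mezic05}, projection onto a dictionary of observables \cite{WKR15}, and spectral computations in a reproducing kernel Hilbert space (RKHS) \cite{BCC25}.

Das and Giannakis \cite{DG} proposed a test based on interpolation. One assigns the value $e^{in\omega\,\Delta t}$ to the state $x_n$, and interpolates the first $N$ of these values with a kernel. Their main theorem says that the interpolants remain bounded in RKHS norm exactly when the values come from an eigenfunction of the flow lying in the RKHS. Their proof has two parts. The first uses a density lemma, a sequence of projection operators, and weak compactness to produce an extension. The second passes from the sampled map to the flow through the projection-valued measure of the Koopman group.

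Both parts have counterparts elsewhere. The description of an RKHS \cite{Aronszajn50} by bounded interpolants is classical; see Schaback and Wendland \cite{SW02} and Paulsen and Raghupathi \cite[Chapter~3]{PR16}. The recent treatment closest to our setting is that of Ehring, Vogel, and Haasdonk \cite[Theorems~2.1 and~2.2]{EVH25}, who obtain convergence from the Pythagorean identity and the membership criterion from weak compactness. The standard tool for the second part is the Hille--Phillips spectral mapping theorem for the point spectrum \cite[Section~IV.3]{EN00}.

In this work, we replace the spectral argument by a computation along the orbit. If $g$ is a continuous function taking the prescribed values, then its own time series $c(t)=g(\Phi^t x_0)$ is the eigenvalue: the functions $g\circ\Phi^t$ and $c(t)g$ agree at every sampled state, and hence on the closure of the orbit. What remains is the scalar equation $c(s+t)=c(s)c(t)$. For the first part we use the classical Pythagorean identity alone.

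The underlying ideas are not new. Besides the interpolation argument just credited, we use the textbook proof that typical ergodic orbits are dense \cite[Chapter~1]{Walters82}. The computation with $c(t)$ is a direct form of the familiar principle that continuous eigenfunctions of a transitive map are unique up to scalars \cite[Chapter~5]{Walters82}, so that a commuting map can only rescale them; see \cite{Itza04} for related results on time-$t$ maps of minimal flows. Our contribution is to show that these elementary steps give the whole theorem. Each of them is proved below.

\section{Assumptions and statement of the main results}\label{sect:results}

We work under the hypotheses of \cite{DG}, beginning with those on the dynamics.

\begin{Assumption}\label{assump:A1}
A continuous flow $\Phi^t$, $t\in\real$, on a metric space $M$ preserves a Borel probability measure $\mu$. This measure is concentrated on its support $X$, which is compact and has more than one point. For a given $\Delta t>0$, the map $S=\Phi^{\Delta t}$ is ergodic with respect to $\mu$.
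\end{Assumption}

Each $\Phi^t$ is a homeomorphism preserving $\mu$, so it maps $X$ onto itself. For $x_0\in X$, we write $x_n=S^nx_0$, $\Orbit=\{x_n:n\in\integer\}$, and $X_N=\{x_0,\ldots,x_{N-1}\}$. We call $x_0$ \emph{transitive} if $\{x_n:n\geq0\}$ is dense in $X$.

\paragraph{The Koopman operator} The flow acts on $L^2(\mu)$ by $U^tz=z\circ\Phi^t$, with generator $Vz=\lim_{t\to0}(U^tz-z)/t$, defined whenever this limit exists in $L^2(\mu)$. A real number $\nu$ is an \emph{eigenfrequency} if some nonzero $z\in L^2(\mu)$ satisfies $U^tz=e^{i\nu t}z$ for all $t$. When the $x_n$ are distinct, the candidate eigenfunction at a trial frequency $\omega\in\real$ is the Fourier function
\[
f_\omega:\Orbit\to\cmplx,\qquad f_\omega(x_n)=e^{in\omega\,\Delta t}.
\]
The numbers $\omega+2\pi q/\Delta t$, $q\in\integer$, all give the same function. We call them the \emph{aliases} of $\omega$.

\paragraph{Reproducing kernel Hilbert spaces} Extensions of $f_\omega$ will be sought in a space of the following kind.

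\begin{Assumption}\label{assump:A2}
$\RKHS$ is an RKHS of complex-valued functions on $M$, whose kernel $k:M\times M\to\real$ is continuous and strictly positive-definite when restricted to $X\times X$.
\end{Assumption}

Thus $g(x)=\langle k_x,g\rangle_\RKHS$ for $g\in\RKHS$, where $k_x=k(x,\cdot)$. In particular, norm convergence implies pointwise convergence. Every $g\in\RKHS$ is continuous on $X$, because $\|k_x-k_y\|_\RKHS^2=k(x,x)-2k(x,y)+k(y,y)$. We denote by $\RKHS(X)$ the closed span of $\{k_x:x\in X\}$.

\paragraph{Kernel interpolation} If $x_0,\ldots,x_{N-1}$ are distinct points of $X$, the matrix $[k(x_m,x_n)]$ is invertible. Hence, for any function $f$ defined at these points, exactly one element $T_Nf$ of $\RKHS_N=\spn\{k_{x_0},\ldots,k_{x_{N-1}}\}$ agrees with $f$ on $X_N$. We set
\[
w_N(f)=\|T_Nf\|_\RKHS^2.
\]
The Nystr\"om extension used in \cite{DG} is an interpolant lying in $\RKHS_N$, so $T_N$ and $w_N$ are the same as in that paper. The following result is \cite[Theorem~1]{DG}, together with the norm convergence and the uniqueness of the alias asserted in the accompanying text.

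\begin{theorem}\label{thm:A}
Let Assumptions~\ref{assump:A1} and~\ref{assump:A2} hold. Then $\mu$-a.e.\ $x_0$ is transitive. For every transitive $x_0$, the points $x_n$ are distinct, and the following hold for all $\omega\in\real$.
\begin{enumerate}
\item[(i)] $w_N(f_\omega)\to\infty$ as $N\to\infty$ if and only if $f_\omega$ has no extension in $\RKHS$.
\end{enumerate}
If extensions exist, then they all agree on $X$, and exactly one of them, $\bar f_\omega$, lies in $\RKHS(X)$. In that case:
\begin{enumerate}
\item[(ii)] $T_Nf_\omega\to\bar f_\omega$ in $\RKHS$, and $w_N(f_\omega)\to\|\bar f_\omega\|_\RKHS^2$.
\item[(iii)] Exactly one alias $\nu=\omega+2\pi q/\Delta t$ is an eigenfrequency. The function $\bar f_\omega$ is nonzero in $L^2(\mu)$, and
\[
U^{\Delta t}\bar f_\omega=e^{i\omega\,\Delta t}\bar f_\omega,\qquad V\bar f_\omega=i\nu\bar f_\omega.
\]
\end{enumerate}
\end{theorem}

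\begin{rk*}
The choice $\bar f_\omega\in\RKHS(X)$ is implicit in \cite{DG}, and is necessary for~(ii). Indeed, any other extension has the form $\bar f_\omega+u$, where $u\neq0$ vanishes on $X$, and its squared norm is $\|\bar f_\omega\|_\RKHS^2+\|u\|_\RKHS^2$. Claim~(iii) holds for every extension, since they all define the same element of $L^2(\mu)$.
\end{rk*}

The part of Theorem~\ref{thm:A} that does not involve dynamics is the classical interpolation criterion \cite{SW02,PR16,EVH25}, which we use in the following form.

\begin{theorem}\label{thm:B}
Under Assumption~\ref{assump:A2}, let $f$ be a complex-valued function on a sequence $x_0,x_1,\ldots$ of distinct points of $X$. Then $w_N(f)$ is nondecreasing in $N$, and is bounded if and only if $f$ has an extension in $\RKHS$. When it is bounded, $T_Nf$ converges in $\RKHS$ to an extension of $f$.
\end{theorem}

\paragraph{Outline of the paper} Section~\ref{sect:proof_A} derives Theorem~\ref{thm:A} from Theorem~\ref{thm:B}, which is proved in Section~\ref{sect:proof_B}. Section~\ref{sect:discussion} contains an example and a comparison with earlier arguments.

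\section{Proof of Theorem~\ref{thm:A}}\label{sect:proof_A}

The first lemma supplies the initial states. It does not involve $\omega$, so one set of full measure serves all frequencies.

\begin{lemma}\label{lem:dense}
Under Assumption~\ref{assump:A1}, $\mu$-a.e.\ $x_0$ is transitive. If $x_0$ is transitive, the points $x_n$, $n\in\integer$, are distinct.
\end{lemma}

\begin{proof}
Let $B$ be a nonempty, relatively open subset of $X$, so that $\mu(B)>0$. The set $A=\bigcup_{n\geq0}S^{-n}B$ contains $S^{-1}A$ and has the same measure, so $\mu(A)=1$ by ergodicity. Intersecting these sets as $B$ runs through a countable base of $X$ proves the first claim.

If a transitive orbit repeats a point, then it is finite, and so is its closure $X$. The continuous path $t\mapsto\Phi^tx_0$ in $X$ is then constant. This gives $X=\{x_0\}$, which was excluded.
\end{proof}

The second lemma takes the place of spectral theory.

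\begin{lemma}\label{lem:flow}
Let $x_0$ be transitive, and let $g:X\to\cmplx$ be continuous, with $g(x_n)=e^{in\omega\,\Delta t}$ for all $n\geq0$. Then there is an alias $\nu$ of $\omega$ such that
\begin{equation}\label{eqn:eigen}
g(\Phi^tx)=e^{i\nu t}g(x),\qquad\forall x\in X,\quad\forall t\in\real.
\end{equation}
\end{lemma}

\begin{proof}
The continuous functions $g\circ S$ and $e^{i\omega\,\Delta t}g$ agree at $x_n$ for every $n\geq0$, and hence on $X$. Put $c(t)=g(\Phi^tx_0)$. Since $\Phi^t$ commutes with $S$,
\[
g(\Phi^tx_n)=g(S^n\Phi^tx_0)=e^{in\omega\,\Delta t}c(t)=c(t)g(x_n),\qquad\forall n\geq0.
\]
By density again, $g\circ\Phi^t=c(t)g$ on $X$. Evaluating at $\Phi^sx_0$ gives $c(s+t)=c(s)c(t)$.

As $c$ is continuous and $c(0)=1$, it is an exponential. Explicitly, choose $\delta>0$ with $\int_0^\delta c\neq0$. The identity $c(t)\int_0^\delta c=\int_t^{t+\delta}c$ shows that $c$ is differentiable, so $c'=c'(0)c$, and $c(t)=e^{i\nu t}$ for some $\nu\in\cmplx$. Finally, $e^{i\nu\,\Delta t}=g(x_1)=e^{i\omega\,\Delta t}$, so $\nu$ is real and is an alias of $\omega$.
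\end{proof}

Now fix a transitive $x_0$ and any $\omega\in\real$. By Lemma~\ref{lem:dense}, we may apply Theorem~\ref{thm:B} to $f_\omega$ on the points $x_0,x_1,\ldots$.

\paragraph{Proof of Claims (i) and (ii)} If $f_\omega$ has an extension in $\RKHS$, then $w_N(f_\omega)$ is bounded. Conversely, if $w_N(f_\omega)$ does not tend to infinity, then it is bounded by monotonicity, and $T_Nf_\omega$ converges to a function $h\in\RKHS(X)$ that agrees with $f_\omega$ at $x_n$ for $n\geq0$. By Lemma~\ref{lem:flow}, $h$ satisfies \eqref{eqn:eigen}. Taking $x=x_0$ and $t=n\,\Delta t$ there shows that $h(x_n)=f_\omega(x_n)$ for negative $n$ as well. This proves~(i).

Any extension $g\in\RKHS$ agrees with $h$ on $X$, by continuity and density. Hence $g-h$ is orthogonal to $\RKHS(X)$, and is zero if $g\in\RKHS(X)$. Thus $\bar f_\omega=h$, and (ii) follows from $T_Nf_\omega\to h$.

\paragraph{Proof of Claim (iii)} By density, $|h|=1$ on $X$, so $h$ is nonzero in $L^2(\mu)$. Equation~\eqref{eqn:eigen} says that $U^th=e^{i\nu t}h$. Setting $t=\Delta t$ and differentiating at $t=0$ give the two eigenvalue equations.

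Suppose that $U^tz=e^{i\nu't}z$ for all $t$, where $z\in L^2(\mu)$ is nonzero and $\nu'$ is an alias of $\omega$. Then $u=z/h$ satisfies $U^tu=e^{i(\nu'-\nu)t}u$. At $t=\Delta t$ this reads $u\circ S=u$, so by ergodicity $u$ is a.e.\ equal to a nonzero constant. Therefore $e^{i(\nu'-\nu)t}=1$ for all $t$, and $\nu'=\nu$. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sect:proof_B}

Write $h_N=T_Nf$ and $w_N=w_N(f)$. If $g\in\RKHS$ agrees with $f$ on $X_N$, then $g-h_N$ vanishes on $X_N$. It is therefore orthogonal to $\RKHS_N$, which contains $h_N$, and so
\begin{equation}\label{eqn:pythagoras}
\|g\|_\RKHS^2=w_N+\|g-h_N\|_\RKHS^2.
\end{equation}
If $f$ has an extension $g\in\RKHS$, this gives $w_N\leq\|g\|_\RKHS^2$ for all $N$. Taking instead $g=h_L$ with $L\geq N$ gives
\[
w_L-w_N=\|h_L-h_N\|_\RKHS^2.
\]
Hence $w_N$ is nondecreasing, and if it is bounded, then $(h_N)$ is a Cauchy sequence in $\RKHS$. Its limit extends $f$, because $h_N(x_n)=f(x_n)$ whenever $N>n$. \qed

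\section{Example and discussion}\label{sect:discussion}

\paragraph{Aliasing on the torus} By \eqref{eqn:eigen}, $e^{-i\omega t}\bar f_\omega(\Phi^tx_0)=e^{2\pi iqt/\Delta t}$. The integer $q$ in Theorem~\ref{thm:A} is thus the winding number of this loop over one sampling interval.

For an example, consider the linear flow on $(\real/2\pi\integer)^2$ with velocity $\alpha=(1+\sqrt2,1+\sqrt3)$, normalized Lebesgue measure, and the kernel
\[
k(\theta,\theta')=\sum_{m\in\integer^2}2^{-|m_1|-|m_2|}e^{im\cdot(\theta-\theta')}.
\]
Take $x_0=0$, $\omega=1$, and $\Delta t=2\pi/\sqrt2$. Since $m\cdot\alpha\notin\sqrt2\,\integer$ for $m\neq0$, the sampled rotation is ergodic and every point is transitive. Here $\bar f_\omega(\theta)=e^{i\theta_1}$, $w_N(f_\omega)\to2$, and $q=1$. The same holds for the interval $\Delta t'=2\pi/\sqrt3$, with extension $e^{i\theta_2}$. Yet $\omega=1$ is not among the eigenfrequencies $m\cdot\alpha$. So a frequency may pass the test at two rationally independent sampling intervals without being an eigenfrequency, contrary to the corollary that follows Theorem~1 in \cite{DG}. This does not affect the theorem itself.

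\paragraph{Comparison with earlier proofs} The argument above is shorter in three places.
\begin{enumerate}
\item \emph{From the sampled map to the flow.} The proof in \cite{DG} uses the spectral representation of the Koopman group. The alternative through \cite{EN00} needs strong continuity of the group, the spectral mapping theorem, and simplicity of the eigenvalues of $U^{\Delta t}$. Lemma~\ref{lem:flow} needs two comparisons on a dense set and a scalar functional equation. It also recovers the values of $f_\omega$ at negative times, which the interpolants never use.
\item \emph{Existence and norm of the extension.} In \cite{DG}, $T_N$ is built from the eigenfunctions of an integral operator and then identified with an orthogonal projection, the union of the spaces $\RKHS_N$ is shown to be dense, and existence is proved separately by weak compactness. Convergence and existence also have separate proofs in \cite{EVH25}. Here both are read off from \eqref{eqn:pythagoras}.
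\item \emph{Typical initial states.} The definition of ergodicity replaces the pointwise ergodic theorem.
\end{enumerate}

\paragraph{Summary} The kernel norm criterion rests on identity~\eqref{eqn:pythagoras} and on the fact that the flow commutes with its sampled map. That identity also gives the exact error
\[
\|\bar f_\omega-T_Nf_\omega\|_\RKHS^2=\|\bar f_\omega\|_\RKHS^2-w_N(f_\omega).
\]
Ergodicity serves only to provide transitive points and to exclude other aliases. The further theorems of \cite{DG}, which concern spectrally truncated norms, are separate statements and are not treated here.

\begin{thebibliography}{99}

\bibitem{Koopman31}
B.~O. Koopman, Hamiltonian systems and transformation in Hilbert space, Proc. Natl. Acad. Sci. USA 17 (1931) 315--318.

\bibitem{Mezic05}
I.~Mezi\'c, Spectral properties of dynamical systems, model reduction and decompositions, Nonlinear Dyn. 41 (2005) 309--325.

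\bibitem{WKR15}
M.~O. Williams, I.~G. Kevrekidis, C.~W. Rowley, A data-driven approximation of the Koopman operator: Extending dynamic mode decomposition, J. Nonlinear Sci. 25 (2015) 1307--1346.

\bibitem{BCC25}
N.~Boull\'e, M.~J. Colbrook, G.~Conradie, Convergent methods for Koopman operators on reproducing kernel Hilbert spaces, arXiv:2506.15782 (2025).

\bibitem{DG}
S.~Das, D.~Giannakis, Koopman spectra in reproducing kernel Hilbert spaces, Appl. Comput. Harmon. Anal. 49 (2020) 573--607. References are to arXiv:1801.07799.

\bibitem{Aronszajn50}
N.~Aronszajn, Theory of reproducing kernels, Trans. Amer. Math. Soc. 68 (1950) 337--404.

\bibitem{SW02}
R.~Schaback, H.~Wendland, Inverse and saturation theorems for radial basis function interpolation, Math. Comp. 71 (2002) 669--681.

\bibitem{PR16}
V.~I. Paulsen, M.~Raghupathi, An Introduction to the Theory of Reproducing Kernel Hilbert Spaces, Cambridge University Press, 2016.

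\bibitem{EVH25}
T.~Ehring, M.-P. Vogel, B.~Haasdonk, Escaping the native space of Sobolev kernels by interpolation, arXiv:2512.07262 (2025).

\bibitem{EN00}
K.-J. Engel, R.~Nagel, One-Parameter Semigroups for Linear Evolution Equations, Springer, 2000.

\bibitem{Walters82}
P.~Walters, An Introduction to Ergodic Theory, Springer, 1982.

\bibitem{Itza04}
B.~Itz\'a-Ortiz, Eigenvalues, K-theory and minimal flows, arXiv:math/0410426 (2004).

\end{thebibliography}

\end{document}
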